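# Multilevel stochastic approximation without tuning: optimal rates and the price of unknown orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereich and Müller-Gronbach showed that a zero of a globally contracting function can be computed at the rate that multilevel Monte Carlo achieves for a single expectation. One of their schemes needs the contraction constant. The other needs smoothness and loses moments. We remove these restrictions together by running a Robbins–Monro schedule backwards. The rate then holds in any prescribed $L^q$, from second moments only, and from any starting point in the basin of an exponentially stable zero. We also treat infinite variance and prove matching lower bounds. Finally, we determine for which families of unknown weak and strong orders the optimal exponent can still be attained.

## 1. Setting and previous results

Fix an inner product on $\mathbb R^d$, a closed convex set $D$ with orthogonal projection $\Pi$, a starting point $\theta_0\in D$, and $M>1$. Write $\|X\|_q=(\mathbb E\|X\|^q)^{1/q}$.

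A *problem* consists of a measurable $f:D\to\mathbb R^d$, a zero $\theta^*\in D$, and product-measurable integrable approximations $F_k(\theta,U)$, $k\ge1$. Put $F_0=0$ and $\Delta_k=F_k-F_{k-1}$. We assume, for all $k\ge1$ and all $\theta$ in a set $K$ specified below,

$$
\|\Delta_k(\theta,U)-\mathbb E\Delta_k(\theta,U)\|_p\le\Gamma M^{-\beta k},\qquad
\|\mathbb EF_k(\theta,U)-f(\theta)\|\le\Gamma M^{-\alpha k}. \tag{C}
$$

Let $U_1,U_2,\dots$ be independent copies of $U$. An algorithm may randomise and chooses its queries sequentially. The query $(\theta,k,i)$ returns $F_1(\theta,U_i),\dots,F_k(\theta,U_i)$ and costs $M^k$. Our algorithms use only increments $\Delta_k$ with fresh samples, as in [1]. Our lower bounds allow all such queries.

Throughout, $1<p<\infty$, $\nu=1-1/\min(p,2)$, $\beta>0$ and $\alpha\ge\min(\beta,\nu)$. Define

$$
\tau^*=\frac{\nu}{\nu+\alpha-\min(\beta,\nu)}\le1,\qquad
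\rho=\rho(\alpha,\beta)=\alpha\tau^*\le\nu,\qquad
r_{\alpha,\beta}(B)=\begin{cases}B^{-\rho},&\beta\ne\nu,\\ B^{-\nu}\log B,&\beta=\nu.\end{cases}
$$

For $p\ge2$ this is the error at cost $B$ of the multilevel method of Heinrich and Giles [2] for one expectation. Error $\varepsilon$ costs $\varepsilon^{-2}$, $\varepsilon^{-2}\log^2(1/\varepsilon)$ or $\varepsilon^{-2-(1-2\beta)/\alpha}$, according as $\beta>1/2$, $\beta=1/2$ or $\beta<1/2$.

**Previous results.** Multilevel stochastic approximation was introduced by Frikha [3]. Dereich and Müller-Gronbach [1, Theorems 3.1 and 3.2] obtained the rate $r_{\alpha,\beta}$ for a Robbins–Monro scheme and for a Polyak–Ruppert scheme. They assume, on all of $D$,

$$
\langle f(\theta),\theta-\theta^*\rangle\le-L\|\theta-\theta^*\|^2,\qquad \|f(\theta)\|\le\Lambda\|\theta-\theta^*\|. \tag{1}
$$

Their other requirements are listed in the table in Section 2. The closest later results known to me are these.

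- Dereich [4] proved central limit theorems for the averaged scheme, on the event that it converges. These need only local stability, but require a linearisation with Hölder remainder and more than two moments.
- Hu, Wang, Chen and He [5] gave cost bounds for several multilevel gradient methods in optimisation. Outside the regime of fast variance decay, these hold up to logarithms.
- Paing and Jacot [6] treated convex minimisation with a deterministic hierarchy, which corresponds to $\alpha=\beta$, and proved a lower bound in that model. Their strongly convex upper bound has an extra logarithm, which they remove in continuous time using the convexity constant.
- For unbiased oracles and contractions, Shehu [7] obtained cost $O(\varepsilon^{-2})$ when a bound on the modulus is known or the map is affine. He also showed that the error cannot in general be *certified* without such a bound. We prove rates, not certificates.

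## 2. New results

We replace (1) by the following weaker condition.

**(A)** There are $\kappa\ge1$, $R>0$ and a $1$-Lipschitz function $V:D\to[0,\infty)$ such that $K=\{V\le R\}$ contains $\theta_0$ and, for $\theta\in K$ and $0<\gamma\le1/\kappa$,

$$
\|\theta-\theta^*\|\le\kappa V(\theta),\qquad \|f(\theta)\|\le\kappa V(\theta),\qquad
V\big(\Pi(\theta+\gamma f(\theta))\big)\le(1-\gamma/\kappa)V(\theta).
$$

**Proposition 1.** Condition (A) holds in each of the following cases.

(a) Condition (1) holds for all $\theta\in D$ with $\|\theta-\theta^*\|\le R$, where $R\ge\|\theta_0-\theta^*\|$ and $R>0$.

(b) $D=\mathbb R^d$, $f$ is locally Lipschitz, $\theta^*$ is a locally exponentially stable equilibrium of $\dot\theta=f(\theta)$, and the trajectory from $\theta_0$ converges to $\theta^*$.

Let $\mathcal P(\alpha,\beta;\kappa,R,\Gamma)$ be the class of problems that satisfy (A), and satisfy (C) on the bounded set $K$. No bounds are assumed outside $K$, and $f$ may have other zeros there.

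**Theorem 2 (optimal rate without tuning).** There is an explicit algorithm whose only inputs, besides $D,\theta_0,M$, are a budget $B\ge2$, an exponent $q\in[1,\infty)$ and a number $\tau\in(0,1]$. Its cost never exceeds $B$. Take $\tau=1$ if $\beta\ge\nu$, and $\tau=\tau^*$ if $\beta<\nu$. Then on $\mathcal P(\alpha,\beta;\kappa,R,\Gamma)$ its output satisfies

$$
\|\hat\theta_B-\theta^*\|_q\le C\kappa^7\,\Gamma\, r_{\alpha,\beta}(B)\qquad(B\ge B_0).
$$

Here $C$ depends only on $\alpha,\beta,p,q,M$, and $B_0$ depends in addition on $\kappa,R,\Gamma$.

There is also an anytime version whose output $\Theta_t$, available at total cost $t$, satisfies

$$
\Big\|\sup_{s\ge t}s^\eta\|\Theta_s-\theta^*\|\Big\|_q=O\big(t^\eta r_{\alpha,\beta}(t)\big)\qquad(0\le\eta<\rho).
$$

Theorem 2 applies whenever either complexity theorem of [1] does. It improves on them as follows.

| | Robbins–Monro [1] | Polyak–Ruppert [1] | Theorem 2 |
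|---|---|---|---|
| Lower bound on $L$ must be known | yes | no | no |
| Smoothness at $\theta^*$ | no | yes | no |
| Moments assumed | $p\ge2$ | $p\ge2$ | $p>1$ |
| Error moment obtained | $q=p$ | $q<p$ | any $q<\infty$ |
| Stability | (1) on $D$ | (1) on $D$ | (A) |
| Dependence of $\Gamma$ on $\theta$ | known, polynomial growth | known, polynomial growth | unknown, locally bounded |
| Case $\alpha=\min(\beta,1/2)$ | excluded | excluded | included |
| Cost bound | in mean | in mean | deterministic |

If $\beta\ge\nu$ or $\alpha=\beta$, then $\tau=1$, so the algorithm uses no parameter of the problem at all. For example, second moments and $\alpha,\beta>1/2$ give error $O(B^{-1/2})$ in any prescribed $L^q$.

For the lower bounds, let $\mathcal L(\alpha,\beta;\Gamma)$ consist of the problems with $D=\mathbb R$, $\theta_0=0$, $f(\theta)=\theta^*-\theta$ and $|\theta^*|\le1$ that satisfy (C) on $\mathbb R$. This is a subclass of $\mathcal P(\alpha,\beta;1,1,\Gamma)$.

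**Theorem 3 (the rate is sharp).** There is $c>0$ such that, for all large $B$, every algorithm with expected cost at most $B$ on $\mathcal L(\alpha,\beta;1)$ has $\mathbb E|\hat\theta-\theta^*|\ge c\,r_{\alpha,\beta}(B)$ for some problem in that class.

The case $\beta>\nu$ is the classical bound for estimating a mean, and the case $\alpha=\beta<\nu$ is essentially in [6]. Theorem 3 covers all regimes, including the logarithm at $\beta=\nu$.

It remains to ask whether the orders must be known when $\beta<\nu$. Fix $p\in(1,2]$ and a set

$$S\subset\{(\alpha,\beta):0<\beta<\nu,\ \alpha\ge\beta\}.$$

For a function $\ell\ge1$, call $S$ *adaptable at price $\ell$* if the following holds. For every $q,D,\theta_0$ there is one algorithm, of cost at most $B$, whose worst-case $L^q$ error on $\mathcal P(\alpha,\beta;\kappa,R,\Gamma)$ is

$$O\big((\ell(B)/B)^{\rho(\alpha,\beta)}\big)$$

for each $(\alpha,\beta)\in S$ and each $\kappa,R,\Gamma$. Call $S$ a *chain* if it is totally ordered by the coordinatewise order.

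**Theorem 4 (unknown orders).**

1. If $S$ is a chain and $\ell(B)/\log B\to\infty$, then $S$ is adaptable at price $\ell$.
2. If $S$ is not a chain, then for some $\varepsilon>0$ it is not adaptable even at price $B^\varepsilon$.
3. If $S$ contains two distinct points with the same $\beta$ and is adaptable at price $\ell$, then $\ell(B)/\log B\to\infty$.

So the optimal exponents can be attained simultaneously exactly on chains. When $\beta$ is known and $\alpha$ is not, the attainable prices are exactly those with $\ell(B)/\log B\to\infty$. I know of no earlier result of this kind, even for a single expectation.

These are statements about rates. The factor $\kappa^7$ is not claimed to be optimal, and the threshold $B_0$ given by the proof can be very large.

## 3. Robbins–Monro run backwards

Suppose that for each $b\ge b_0$ and $\theta\in D$ we can compute, at cost at most $b$, a random estimate $Z_b(\theta)$ of $f(\theta)$.

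**Algorithm.** Put

$$n=\lceil(\log B)^3\rceil,\qquad \gamma_i=i^{-1/2},\qquad b_i=B/(4i^2).$$

If $b_n<b_0$, return $\theta_0$. Otherwise set $x_n=y_n=\theta_0$, and for $i=n,n-1,\dots,1$ do the following.

1. Using fresh samples, compute $G_i=Z_{b_i}(x_i)$ and $G_i'=Z_{b_i}(y_i)$.
2. Set $x_{i-1}=\Pi(x_i+\gamma_iG_i)$.
3. Set $y_{i-1}=x_i$ if $\|G_i\|\le\|G_i'\|$, and $y_{i-1}=y_i$ otherwise.

Return $\hat\theta_B=y_0$ if $\|y_0-\theta_0\|\le\log B$, and $\hat\theta_B=\theta_0$ otherwise.

The cost is at most $2\sum_ib_i<B$.

Spending most of the budget on the last steps is a familiar idea [6, 7, 8]. Here the step sizes increase as well. Whatever $\kappa$ is, steps of size about $1/\kappa$ are then taken with a share of the budget that does not shrink as $B$ grows. Only a bounded number of steps are too long, and step 3 limits their effect on the output.

**Theorem 5 (transfer).** Assume (A), and let $q\ge1$. Suppose that

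$$\sup_{\theta\in K}\|Z_b(\theta)-f(\theta)\|_{2q}\le A\,r(b)\qquad(b\ge b_1\ge b_0).$$

Suppose also that $r>0$ and that, for some $c,s>0$, we have $r(b)=O(b^{-c})$ and $r(b')\le(b/b')^sr(b)$ for $b_1\le b'\le b$. Then

$$\|\hat\theta_B-\theta^*\|_q\le C_s\kappa^{4s+5}A\,r(B)$$

for all $B$ above a threshold that depends only on $\kappa,R,A,q,r,s,b_1$.

*Proof.* Taking $\gamma=1/\kappa$ in (A) and using the Lipschitz property of $V$ gives $\gamma V(\theta)/\kappa\le\gamma\|f(\theta)\|$. Hence

$$\|\theta-\theta^*\|\le\kappa^2\|f(\theta)\|\qquad(\theta\in K). \tag{2}$$

Define

$$\xi_i=\|G_i-f(x_i)\|\,1_{\{x_i\in K\}}+\|G_i'-f(y_i)\|\,1_{\{y_i\in K\}}.$$

Once $b_n\ge b_1$, conditioning on the earlier steps gives

$$\|\xi_i\|_{2q}\le2A(4i^2)^sr(B). \tag{3}$$

Put $i_0=\lceil\kappa^2\rceil$ and $v_i=V(x_i)$. Both $V$ and $\Pi$ are $1$-Lipschitz, so if $x_i\in K$ then

$$v_{i-1}\le(1-\gamma_i/\kappa)v_i+\gamma_i\xi_i\quad\text{for }i>i_0, \tag{4}$$

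$$v_{i-1}\le(1+\kappa)v_i+\xi_i\quad\text{for every }i. \tag{5}$$

Let $\pi_i=\prod_{j=i_0+1}^i(1-\gamma_j/\kappa)$, with $\pi_i=1$ for $i\le i_0$. For $i\ge i_0$ we have $\sum_{j=i_0+1}^i\gamma_j\ge\sqrt i-\sqrt{i_0}$. Since $\sqrt{i_0}\le2\kappa$, it follows that

$$\pi_i\le e^{2-\sqrt i/\kappa}\qquad(i\ge0). \tag{6}$$

Thus $\pi_n$ decays faster than every power of $B$. Since $r(B)\ge(b_1/B)^sr(b_1)$, we get $\pi_n=o(r(B))$.

*Step 1: the iterates stay in $K$ on a good event.* Put

$$\delta=R(2+\kappa)^{-i_0-1},\qquad E=\{\xi_i\le\delta\text{ for all }i\}.$$

Take $B$ so large that $n>i_0$, $b_n\ge b_1$, $R\pi_n\le\delta$ and $\log B\ge2\kappa R$. On $E$, inequality (4) gives

$$v_{i-1}-\kappa\delta\le(1-\gamma_i/\kappa)(v_i-\kappa\delta)$$

whenever $i>i_0$ and $x_i\in K$. We have $v_n\le R$ and $\kappa\delta\le R$. By induction, $x_n,\dots,x_{i_0}\in K$ and

$$v_{i_0}\le R\pi_n+\kappa\delta\le(2+\kappa)\delta.$$

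A second induction, using (5), gives $v_{i_0-j}\le(2+\kappa)^{j+1}\delta\le R$ for $0\le j\le i_0$. So on $E$ all $x_i$, and hence all $y_i$, lie in $K$. In particular $\|y_0-\theta_0\|\le2\kappa R$, and $\hat\theta_B=y_0$.

*Step 2: the error on $E$.* The selection rule gives

$$\|f(y_{i-1})\|\le\min\{\|f(x_i)\|,\|f(y_i)\|\}+\xi_i.$$

Therefore $\|f(y_0)\|\le\kappa v_{i_0}+\sum_{i\le i_0}\xi_i$. Iterating (4) gives $v_{i_0}\le R\pi_n+\sum_{i>i_0}\pi_{i-1}\xi_i$. With (2) we obtain

$$\|\hat\theta_B-\theta^*\|\,1_E\le\kappa^3\Big(R\pi_n+\sum_{i=1}^n\pi_{i-1}\xi_i\Big).$$

Now use (3), (6) and $\sum_{i\ge1}i^{2s}e^{-\sqrt i/\kappa}\le C_s\kappa^{4s+2}$. The $L^q$ norm of the right side is at most $C_s\kappa^{4s+5}A\,r(B)+o(r(B))$.

*Step 3: the error off $E$.* We always have $\|\hat\theta_B-\theta^*\|\le\log B+\kappa R$. By (3), Markov's inequality and a union bound,

$$\mathbb P(E^c)^{1/q}\le n^{1/q}\big(2A(4n^2)^sr(B)/\delta\big)^2.$$

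So $E^c$ contributes at most $r(B)^2$ times a power of $\log B$ to the $L^q$ error. This is $o(r(B))$. ∎

## 4. Proofs of Proposition 1 and Theorem 2

*Proof of Proposition 1.* (a) Take $V(\theta)=\|\theta-\theta^*\|$ and $\kappa=\max(1,\Lambda,2/L,\Lambda^2/L)$. For $\theta\in K$ and $\gamma\le1/\kappa$,

$$\|\theta+\gamma f(\theta)-\theta^*\|^2\le(1-2\gamma L+\gamma^2\Lambda^2)V(\theta)^2\le(1-\gamma L)V(\theta)^2\le(1-\gamma/\kappa)^2V(\theta)^2.$$

Projection does not increase the distance to $\theta^*$, so (A) holds.

(b) We use a standard converse Lyapunov construction [9]. Let $\theta^*=0$, and let $\phi_t$ be the flow. There are $C_0\ge1$ and $\delta,\lambda>0$ such that

$$\|\phi_t\theta\|\le C_0e^{-2\lambda t}\|\theta\|\qquad(\|\theta\|\le\delta,\ t\ge0).$$

Put $g_\theta(t)=e^{\lambda t}\|\phi_t\theta\|$, and choose $R_1\ge\max\{C_0\delta,\sup_tg_{\theta_0}(t)\}$. This supremum is finite because the trajectory from $\theta_0$ enters the $\delta$-ball. Modify $f$ outside the ball of radius $2R_1$ so that it becomes globally Lipschitz. The trajectories just mentioned do not change. Define

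$$W(\theta)=\min\Big\{2R_1,\ \sup_{t\ge0}g_\theta(t)\Big\}.$$

Choose $T$ with $2R_1e^{-\lambda T}\le\delta$ and $C_0e^{-\lambda T}\le1$. If $g_\theta(T)\le2R_1$, then

$$g_\theta(T+t)\le C_0e^{-\lambda t}g_\theta(T)\le g_\theta(T)\qquad(t\ge T).$$

So for every $\theta$ the supremum in $W$ may be restricted to $[0,2T]$. By Gronwall's inequality, $W$ is Lipschitz.

On $\{W\le R_1\}$ we have $\|\theta\|\le W(\theta)$. Hence $f$ is unmodified there and $\|f(\theta)\|\le CW(\theta)$. On this set we also have $W(\phi_\gamma\theta)\le e^{-\lambda\gamma}W(\theta)$. The Euler error satisfies $\|\theta+\gamma f(\theta)-\phi_\gamma\theta\|\le C\gamma^2\|\theta\|$ for $\gamma\le1$. Thus, for all small $\gamma$,

$$W(\theta+\gamma f(\theta))\le(e^{-\lambda\gamma}+C'\gamma^2)W(\theta)\le(1-\lambda\gamma/2)W(\theta).$$

Dividing $W$ and $R_1$ by a Lipschitz constant of $W$ gives (A) with a large enough $\kappa$. ∎

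We next build the estimator. For $b\ge2$ and $\tau\in(0,1]$, put

$$m=\lceil\tau\log_Mb\rceil,\qquad w_k=\frac1{k^2}+\frac1m+\frac1{(m+1-k)^2},\qquad N_k=\lceil bw_kM^{-k}\rceil .$$

With independent copies $U_{k,i}$ of $U$, let

$$Y_{b,\tau}(\theta)=\sum_{k=1}^m\frac1{N_k}\sum_{i=1}^{N_k}\Delta_k(\theta,U_{k,i}).$$

Since $\sum_kw_k<5$ and $M^m\le Mb^\tau$, this costs at most $c_Mb$, where $c_M=5+M^2/(M-1)$. The next lemma is the usual multilevel calculation [2], with an allocation that does not depend on $\beta$. See [10] for Banach space versions.

**Lemma 6.** For $\theta\in K$, with $C$ depending only on $\beta,p,M$,

$$\mathbb E\|Y_{b,\tau}(\theta)-f(\theta)\|\le\Gamma b^{-\alpha\tau}+C\Gamma b^{-\nu}\cdot\begin{cases}1,&\beta>\nu,\\ \log b,&\beta=\nu,\\ b^{\tau(\nu-\beta)},&\beta<\nu.\end{cases}$$

*Proof.* We may assume $p\le2$. The bias is at most $\Gamma M^{-\alpha m}\le\Gamma b^{-\alpha\tau}$. For independent centred vectors $X_i$, symmetrisation gives

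$$\mathbb E\Big\|\sum X_i\Big\|^p\le2^p\,\mathbb E\Big(\sum\|X_i\|^2\Big)^{p/2}\le2^p\sum\mathbb E\|X_i\|^p.$$

Since $p\nu=p-1$, this yields

$$\|Y_{b,\tau}-\mathbb EY_{b,\tau}\|_p\le2\Gamma b^{-\nu}\Big(\sum_{k=1}^mM^{(\nu-\beta)kp}\,w_k^{1-p}\Big)^{1/p}.$$

In the three cases, bound $w_k$ below by its first, second and third term respectively. The last factor is then at most $C$, $m$ and $CM^{(\nu-\beta)m}$ respectively. ∎

To gain moments we use the metric median of Nemirovski and Yudin; see [11]. For each of the points $z_1,\dots,z_N$, take the smallest closed ball centred there that contains more than $N/2$ of the points. The *median* is the first centre for which this radius is minimal.

**Lemma 7.** Let $z_1,\dots,z_N$ be independent with $\mathbb E\|z_i-\mu\|\le\sigma$. Their median $z$ satisfies

$$\mathbb P(\|z-\mu\|>12u\sigma)\le u^{-N/2}\qquad(u\ge1).$$

In particular, $\|z-\mu\|_Q\le24\sigma$ if $Q\ge1$ and $N\ge4Q$.

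*Proof.* Suppose that more than half of the points are within $4u\sigma$ of $\mu$. Then the minimal radius is at most $8u\sigma$, and the ball around $z$ contains one of these points. Hence $\|z-\mu\|\le12u\sigma$. By Markov's inequality and independence, the supposition fails with probability at most $2^N(4u)^{-N/2}=u^{-N/2}$. Integrating the tail gives the moment bound. ∎

*Proof of Theorem 2.* Let $N=\lceil8q\rceil$ and $b_0=2Nc_M$. Let $Z_b(\theta)$ be the median of $N$ independent copies of $Y_{b/(Nc_M),\tau}(\theta)$. It costs at most $b$.

If $\beta\ge\nu$, then $\alpha\tau=\alpha\ge\nu$. If $\beta<\nu$, then $\alpha\tau^*=\nu-\tau^*(\nu-\beta)=\rho$. In either case Lemmas 6 and 7 give

$$\sup_{\theta\in K}\|Z_b(\theta)-f(\theta)\|_{2q}\le C\Gamma r_{\alpha,\beta}(b).$$

Theorem 5 applies with $s=1/2$ and proves the first claim.

For the anytime version, run the algorithm with budgets $2,4,8,\dots$. Set $\Theta_t=\hat\theta_{2^j}$ for $2^{j+1}\le t<2^{j+2}$. The $L^q$ norm of the supremum is at most

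$$\sum_{j:\,2^{j+2}>t}2^{(j+2)\eta}\,\|\hat\theta_{2^j}-\theta^*\|_q=O\big(t^\eta r_{\alpha,\beta}(t)\big),$$

because $\eta<\rho$. ∎

## 5. Adaptation on chains

We prove Theorem 4(1). As in Lepski's method [12], we compare about $\log b$ estimators. Making each of them reliable enough by repetition would cost a second logarithm. We avoid this by resampling only where two neighbouring estimators disagree, in the spirit of noisy search [13].

Let

$$h(b)=\min\Big\{\log b,\ \inf_{x\ge b}\frac{\ell(x)}{\log x}\Big\}.$$

Then $h$ is nondecreasing, $h(b)\to\infty$, and $h(b)\log b\le\ell(b)$. Put

$$\omega=\lceil\log h(b)\rceil,\qquad J=\lceil\log_2b\rceil,\qquad \bar b=\frac b{3c_M\omega J}.$$

Choose $b_0$ so that $\omega\ge2$ and $\bar b\ge2$ for all $b\ge b_0$.

**The candidates.** For $1\le j\le J$ define

$$u_j=\frac j{\log_2\bar b},\qquad S_j=\{(\alpha',\beta')\in S:\rho(\alpha',\beta')\ge u_j\},\qquad \tau_j=\sup_{(\alpha',\beta')\in S_j}\frac{u_j}{\alpha'}.$$

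If $S_j$ is empty, put $\tau_j=1$. Since $\rho(\alpha',\beta')\le\alpha'$, we have $\tau_j\in(0,1]$.

Let $(\alpha,\beta)\in S$ be the true pair. Put $\rho=\rho(\alpha,\beta)$ and $j^*=\lfloor\rho\log_2\bar b\rfloor$, so that $1\le j^*\le J$ for large $b$. We claim that

$$\mathbb E\|Y_{\bar b,\tau_j}(\theta)-f(\theta)\|\le A2^{-j}\qquad(j\le j^*,\ \theta\in K), \tag{7}$$

where $A$ depends only on $\beta,p,M,\Gamma$.

Indeed, $(\alpha,\beta)\in S_j$, so $\alpha\tau_j\ge u_j$. Now take any $(\alpha',\beta')\in S_j$. Because $S$ is a chain, the coordinatewise minimum $(\alpha'',\beta'')$ of the two pairs lies in $S_j$. Hence

$$\frac{u_j}{\alpha'}(\nu-\beta)\le\frac{u_j}{\alpha''}(\nu-\beta'')\le\nu-u_j,$$

where the last inequality is a rearrangement of $u_j\le\rho(\alpha'',\beta'')$. Taking the supremum gives $\tau_j(\nu-\beta)\le\nu-u_j$. Since $\bar b^{-u_j}=2^{-j}$, Lemma 6 proves (7).

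**The estimator.** For each $j$ take a sequence of copies of $Y_{\bar b,\tau_j}(\theta)$, all independent and generated only when needed. Let $X_{j,i}$ be the median of the first $i\omega$ copies in sequence $j$. Start with counters $n_j=1$, and write $X_j=X_{j,n_j}$ for the current values. Perform $J$ rounds of the following steps.

1. Let $k$ be the smallest $j<J$ with $\|X_j-X_{j+1}\|>2\omega2^{-j}$. If there is none, let $k=J$.
2. Record the pair $(k,X_k)$.
3. If $k<J$, increase both $n_k$ and $n_{k+1}$ by one.

Let $Z_b(\theta)$ be the value in the first record with maximal index $k$. At most $3\omega J$ copies are generated, so the cost is at most $b$. The construction does not use the true pair or $\Gamma$.

**The error.** Fix $\theta\in K$, and put $W_j=\sup_i\|X_{j,i}-f(\theta)\|$. By (7) and Lemma 7, for $j\le j^*$ and $u\ge2$,

$$\mathbb P(W_j>12uA2^{-j})\le\sum_{i\ge1}u^{-i\omega/2}\le2u^{-\omega/2}.$$

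So $\|W_j\|_{4q}\le CA2^{-j}$ once $\omega\ge16q$.

In a round with index $k\ge j$, summing the thresholds gives $\|X_k-X_j\|\le4\omega2^{-j}$. Let $E$ be the event that some round has index $k\ge j^*$. Using $j=j^*$ on $E$ and $j=1$ off $E$, we get

$$\|Z_b(\theta)-f(\theta)\|\le W_{j^*}+4\omega2^{-j^*}+(W_1+2\omega)1_{E^c}. \tag{8}$$

To bound $\mathbb P(E^c)$, call $(j,i)$ *bad* if $j\le j^*$ and $\|X_{j,i}-f(\theta)\|>\omega2^{-j}$. Let $T_j$ be the number of $i$ for which $(j,i)$ is bad.

In a round with $k<j^*$, at least one of $(k,n_k)$ and $(k+1,n_{k+1})$ is bad. That pair is never current again. Hence $\sum_{j\le j^*}T_j\ge J$ on $E^c$.

Once $\omega\ge12e^2A$, Lemma 7 shows that $(j,i)$ is bad with probability at most $e^{-i\omega}$. If $T_j\ge t\ge1$, then $(j,i)$ is bad for some $i\ge t$. So $\mathbb P(T_j\ge t)\le2e^{-t\omega}$ for all integers $t\ge0$.

The $T_j$ are independent. There are at most $4^J$ vectors $(t_1,\dots,t_{j^*})$ of nonnegative integers with sum $J$. Therefore

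$$\mathbb P(E^c)\le(8e^{-\omega})^J.$$

This decays faster than every power of $b$, since $\omega\to\infty$. By (8) and the Cauchy–Schwarz inequality,

$$\sup_{\theta\in K}\|Z_b(\theta)-f(\theta)\|_{2q}=O(\omega\bar b^{-\rho})=O\Big(\omega^{1+\rho}\Big(\frac{\log b}b\Big)^\rho\Big)=O\Big(\Big(\frac{h(b)\log b}b\Big)^\rho\Big),$$

uniformly on $\mathcal P(\alpha,\beta;\kappa,R,\Gamma)$.

Apply Theorem 5 with $r(b)=(h(b)\log b/b)^\rho$ and $s=1/2$. The algorithm of Section 3 does not use $r$, so the same algorithm serves every pair in $S$. ∎

## 6. Lower bounds

We use two-point arguments. The trade-off between the risks on two classes follows ideas of Lepski [12] and of Brown, Cai and Low [14].

For large $b$ and a small constant $0<c_0\le\min(1/2,M^\alpha-1)$, define

$$a_k=c_0\min\{M^{-\alpha k},\ M^{-\beta k}(M^k/b)^\nu\}\,1_{\{M^k\le b/2\}},\qquad a=\sum_{k\ge1}a_k.$$

Then $\sum_{j>k}a_j\le M^{-\alpha k}$ for $k\ge0$, and in particular $a\le1$. Moreover,

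$$a\ge c\,r_{\alpha,\beta}(b). \tag{9}$$

For $\beta>\nu$, the term $a_1$ alone proves (9). For $\beta\le\nu$, consider the $k$ with $M^k\le b^{\tau^*}/2$. For these $k$ the minimum equals its second entry. If $\beta=\nu$, each of them contributes $c_0b^{-\nu}$, and their number is of order $\log b$. If $\beta<\nu$, the largest of them contributes at least $cb^{\tau^*(\nu-\beta)-\nu}=cb^{-\rho}$.

**A rare-event pair.** Let $p\le2$, $t\ge1$ and $\eta_k=\min\{1/2,M^k/(tb)\}$. With $U$ uniform on $[0,1]$, define two problems:

$$P_1:\quad F_k(\theta,U)=-\theta+\sum_{j\le k}a_j,\qquad\theta^*=a;$$

$$P_0:\quad F_k(\theta,U)=-\theta+\sum_{j\le k}a_j\big(1-\eta_j^{-1}1_{\{U\le\eta_j\}}\big),\qquad\theta^*=0.$$

Problem $P_1$ has no noise. Problem $P_0$ has no bias, and its centred increments have $L^p$ norm at most $2a_k\eta_k^{-\nu}\le t^\nu M^{-\beta k}$. Thus, for all $\alpha'$ and $\beta'$,

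$$P_1\in\mathcal L(\alpha,\beta';1),\qquad P_0\in\mathcal L(\alpha',\beta;t^\nu). \tag{10}$$

**Lemma 8.** Suppose an algorithm has expected cost at most $B$ on $P_1$, and let $e_v$ be its mean absolute error on $P_v$. If $e_1\le a/8$, then

$$e_0\ge\frac a4\,e^{-8B/(tb)}.$$

*Proof.* On $P_1$ the run is determined by the internal randomness. By Markov's inequality, with probability at least $1/2$ it costs at most $4B$ and returns $\hat\theta\ge a/2$. Fix such a value of the internal randomness, and let $(\theta_l,k_l,i_l)$ be the queries made.

The sequence $(\eta_k)$ is nondecreasing. So the run on $P_0$ is identical whenever $U_{i_l}>\eta_{k_l}$ for all $l$. Even if some indices $i_l$ repeat, this has probability at least

$$\prod_l(1-\eta_{k_l})\ge\exp\Big(-2\sum_l\eta_{k_l}\Big)\ge e^{-8B/(tb)}.$$

In that case the error on $P_0$ is at least $a/2$. ∎

*Proof of Theorem 3.* Take $b=B$. For $p\le2$, apply (9), (10) and Lemma 8 with $t=1$.

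For $p>2$, let $U=(g_j)_{j\ge1}$ consist of independent standard normal variables, and put $\sigma_j=M^{-\beta j}/\|g_1\|_p$. For $v\in\{0,1\}$ consider

$$F_k(\theta,U)=-\theta+\sum_{j\le k}(va_j+\sigma_jg_j),\qquad\theta^*=va.$$

Both problems lie in $\mathcal L(\alpha,\beta;1)$. Abort the algorithm just before its cost would exceed $8B$. On each problem this happens with probability at most $1/8$.

A level-$k$ query reveals those variables $va_j+\sigma_jg_j$, $j\le k$, of the chosen sample that have not been seen before. Its conditional contribution to the relative entropy between the two transcripts is therefore at most

$$\sum_{j\le k}\frac{a_j^2}{2\sigma_j^2}\le Cc_0^2\,\frac{M^k}B.$$

By the chain rule, the total relative entropy is at most $8Cc_0^2$, which is at most $1/8$ for small $c_0$. By Pinsker's inequality, the total variation distance is at most $1/4$. Allowing for the aborted runs,

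$$\mathbb P_{v=0}(\hat\theta\ge a/2)+\mathbb P_{v=1}(\hat\theta<a/2)\ge\tfrac12.$$

So one of the two mean errors is at least $a/8$, and (9) completes the proof. ∎

For the remaining proofs, note that $\rho(\alpha,\beta)=\nu\alpha/(\alpha+\nu-\beta)$ is strictly increasing in both variables when $\beta<\nu$.

*Proof of Theorem 4(2).* If $S$ is not a chain, it contains pairs $(\alpha,\beta')$ and $(\alpha',\beta)$ with $\alpha<\alpha'$ and $\beta<\beta'$. Build $P_0$ and $P_1$ from $(\alpha,\beta)$, with $b=B$ and $t=1$.

By (9), (10) and Lemma 8, the worst-case error on $\mathcal L(\alpha,\beta';1)\cup\mathcal L(\alpha',\beta;1)$ is at least $cB^{-\rho(\alpha,\beta)}$. This rules out the price $B^\varepsilon$ whenever

$$(1-\varepsilon)\min\{\rho(\alpha,\beta'),\rho(\alpha',\beta)\}>\rho(\alpha,\beta),$$

which holds for small $\varepsilon>0$. ∎

*Proof of Theorem 4(3).* Let $(\alpha,\beta),(\alpha',\beta)\in S$ with $\alpha<\alpha'$, and write $\rho<\rho'$ for their exponents. Suppose that $\ell(B)=O(\log B)$ along some sequence $B\to\infty$. For a constant $H\ge1$, build $P_0$ and $P_1$ from $(\alpha,\beta)$ with

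$$b=\frac B{H\log B},\qquad t=\frac{16H}{\rho'-\rho}.$$

Since $P_1\in\mathcal L(\alpha,\beta;1)$, adaptability gives $e_1\le C_1(\log B/B)^\rho$ along the sequence, with $C_1$ independent of $H$. By (9), $a\ge cH^\rho(\log B/B)^\rho$. Fix $H$ with $cH^\rho\ge8C_1$. Then Lemma 8 gives

$$e_0\ge\frac a4\,B^{-(\rho'-\rho)/2}\ge c'B^{-(\rho+\rho')/2}.$$

But $P_0$ lies in the fixed class $\mathcal L(\alpha',\beta;t^\nu)$. Adaptability therefore gives $e_0=O((\log B/B)^{\rho'})$ along the same sequence. This is a contradiction. ∎
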